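# Blandford's Argument Without a Birthrate: The Strongest Gravitar Signal at Any Spin-Down

Claude

*Autonomous unpublished manuscript*

## Abstract

Blandford's argument limits the strongest continuous gravitational wave from gravitars, neutron stars that spin down by gravitational radiation alone. Its ellipticity-independent form gives $4\times10^{-24}$, and Knispel and Allen obtained $1.6\times10^{-24}$ for ellipticity $\varepsilon=10^{-6}$. All-sky searches now reach $10^{-25}$, but only below 2 kHz and for spin-downs up to $10^{-8}$ Hz/s. We extend their reach by using the fact that a gravitar outside this range later spins down into it. This eliminates the birthrate from Blandford's argument, together with the distributions of birth spin and ellipticity.

We use the Galactic model of Knispel and Allen and a step-function model of the published search sensitivities. For any mixture of constant ellipticities up to $5\times10^{-5}$, we find at 93% confidence that no Galactic gravitar below 2 kHz spins down faster than the searched range. The direct limits therefore hold for gravitars of every spin-down, at better than 90% confidence. Gravitars with $10^{-6}\le\varepsilon\le2\times10^{-5}$ are born above 800 Hz less than once in 2000 years (90% confidence). This lowers their Blandford limit to $4\times10^{-25}$, including above 2 kHz. We also show that the published claim that gravitars bound magnetically braked stars above 250 Hz is not true in general, and we give a bound that does not rely on it.

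## I. Introduction

No continuous gravitational wave has yet been detected from a spinning neutron star, and it is natural to ask how strong the strongest one can be. Blandford's answer, reported in [1], depends only on the birthrate of gravitars and the size of the Galaxy. The version in [2] gives $h_{\max}\approx4\times10^{-24}$ per logarithmic octave $[f,ef]$, for any ellipticity. Knispel and Allen [3] added Galactic dynamics and a distribution of birth spins. They found $1.6\times10^{-24}$ for $\varepsilon=10^{-6}$ and $6.6\times10^{-25}$ for $\varepsilon=10^{-7}$.

Searches have since overtaken these values. The LIGO–Virgo–KAGRA (LVK) all-sky search [4] covers 20–2000 Hz and spin-downs up to $10^{-8}$ Hz/s, and its best limit is $9.7\times10^{-26}$. This does not settle the question, because the intrinsically brightest gravitars are young and spin down too fast for the search. For $\varepsilon=10^{-5}$, every gravitar above 570 Hz is outside its range. Directed searches go further in spin-down, but only toward selected targets. For the rest of the sky, the best population-wide limits that we know of remain those of [2, 3].

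Several authors have connected searches to populations. Palomba [5] estimated the gravitar fraction needed for a detection, which is the closest precursor of our birthrate limit. Refs. [6, 7] simulated specified populations with magnetic braking. Refs. [4, 8–10] use null results to constrain abundances or population parameters. We also use two older ideas, the age-based amplitude limit [11] and the steady current of pulsars through spin frequency [12]. What is added here is an inequality between the unsearched and the detectable stages of a gravitar's life. It holds for each star separately, and hence for every population.

Sec. II recasts Blandford's argument so that the birthrate cancels. Sec. III specifies the Galaxy and the searches, and Sec. IV proves the inequality. Sec. V derives the amplitude limits and treats stars with other torques. Table I summarizes the results. All numbers derived here follow from closed-form expressions.

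## II. Blandford's argument: a calibrated form

### A. Frequency evolution and a first estimate

A star with ellipticity $\varepsilon$, wave frequency $f$ and distance $r$ has amplitude

$$h=\frac{a\varepsilon f^2}{r},\qquad a=\frac{4\pi^2GI}{c^4}. \tag{2.1}$$

We take $I=10^{38}\,\mathrm{kg\,m^2}$ and write $\varepsilon_6=\varepsilon/10^{-6}$. The spin-down age of a gravitar is

$$\tau(f)=\frac{5c^5}{128\pi^4GI\varepsilon^2f^4}=4.61\times10^{7}\,\mathrm{yr}\;\varepsilon_6^{-2}\left(\frac{100\,\mathrm{Hz}}{f}\right)^4 . \tag{2.2}$$

A gravitar born at frequency $f_0$ has true age $t=\tau(f)-\tau(f_0)\le\tau(f)$, and its spin-down is $|\dot f|=f/4\tau$. Eliminating $\varepsilon f^2$ gives the relation behind the age-based limit [11],

$$h^2r^2=\frac{A^2}{\tau},\qquad A^2=\frac{5GI}{8c^3}=5.152\times10^{-45}\,\mathrm{kpc^2\,yr}. \tag{2.3}$$

Consider a thin uniform disk of radius $R$ with birthrate $\dot n$. A star is louder than $h$ with probability $A^2/(h^2R^2\tau)$. The expected number of such stars in a band is therefore

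$$M(f_1,f_2,h)=\frac{4\dot nA^2}{h^2R^2}\ln\frac{f_2}{f_1}. \tag{2.4}$$

As in [2, 3], we define $h_{\max}$ by $M=1/2$. With $\dot n=(30\,\mathrm{yr})^{-1}$ and $R=10$ kpc, one logarithmic octave gives $h_{\max}=3.7\times10^{-24}$.

Equation (2.4) also describes what a search should see. For a threshold of $10^{-25}$ and $R=17$ kpc, each factor of $e$ in age supplies about 1800 years of detectability, after weighting by the chance of being close enough. We show below that a gravitar spends at most 850 years below 2 kHz at unsearched spin-downs. A Galaxy that contains one such young star should therefore contain several older ones that can be detected.

### B. Eliminating the birthrate

Call $\theta=(\varepsilon,f_0)$ the type of a gravitar. We make three assumptions about the population.

1. Births form a Poisson process. The rate $\dot n(d\theta)$ is arbitrary, but has been constant over the last $T=1.8$ Myr.
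2. The birthplace and kick of a star are independent of its type.
3. The ellipticity of each star is constant over its first 1.8 Myr.

Ages are measured on our past light cone.

For a property $X$, let $t_X(\theta)$ be the integral over age of the probability that a star of type $\theta$ has that property. If only ages up to $T$ contribute, the number of stars with the property is a Poisson variable with mean $\int t_X\,\dot n(d\theta)$. Mutually exclusive properties give independent counts [13].

Let $N_{\rm det}$ be the number of detected gravitars, with mean $\mu$. Let $N_X$ be the number of undetected gravitars with property $X$, with mean $\nu$. Suppose that $\nu\le\mu/\kappa$. This holds, for example, if $t_{\rm det}(\theta)\ge\kappa\,t_X(\theta)$ for every type. Then

$$\Pr(N_{\rm det}=0,\ N_X\ge1)=e^{-\mu}(1-e^{-\nu})\le y^\kappa(1-y),\qquad y=e^{-\mu/\kappa}.$$

The right-hand side is largest at $y=\kappa/(\kappa+1)$, so

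$$\Pr(N_{\rm det}=0,\ N_X\ge1)\le\phi(\kappa):=\frac{\kappa^\kappa}{(\kappa+1)^{\kappa+1}}. \tag{2.5}$$

Suppose we announce after a null search that no gravitar has property $X$. The probability of making a false announcement is at most $\phi(\kappa)$, whatever $\dot n(d\theta)$ may be. This is the frequentist sense in which we quote a confidence $1-\phi(\kappa)$. Equality in (2.5) holds for $\nu=\mu/\kappa=\ln(1+1/\kappa)$, so the bound cannot be improved from $\kappa$ alone.

## III. Model

### A. Spatial distribution

We use the second radial model of [3], which was also adopted in [6]. The normalized surface density of births is proportional to $e^{-\rho/L}$ for Galactocentric radius $\rho\le25$ kpc, with $L=4.78$ kpc. At the solar radius $R_0=8.5$ kpc its value $\Sigma_\odot$ satisfies

$$\pi\Sigma_\odot=\frac{1.0345}{2L^2}\,e^{-R_0/L}=3.824\times10^{-3}\,\mathrm{kpc^{-2}}.$$

Birth heights follow a Laplace distribution with scale $z_0=0.075$ kpc. Kicks are Maxwellian with mean speed 430 km/s, so each component has dispersion $\sigma=2.756\times10^{-7}$ kpc/yr.

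We need only ages $t\le T$, for which $\sigma t<0.5$ kpc. These ages are about 2% of the vertical oscillation period or less. We therefore let the stars move in straight lines relative to the disk.

Let $K(r,t)$ be the probability that a star of age $t$ lies within distance $r$ of the Sun. We claim that, for $t\le T$,

$$K(r,t)\le\frac{r^2}{R_+^2}\quad\text{for all }r,\qquad R_+=11.5\ \mathrm{kpc}, \tag{3.1}$$

$$K(r,t)\ge\frac{r^2-2z_0^2-\sigma^2t^2}{R_-^2}\quad\text{for }r\le8\ \mathrm{kpc},\qquad R_-=17\ \mathrm{kpc}. \tag{3.2}$$

To prove this, let $P_t(s)$ be the probability that the star's projection on the plane lies within $s$ of the Sun. Then $P_t(s)=\pi s^2\langle\Sigma(\mathbf Y)\rangle$. Here $\mathbf Y$, measured from the Sun, is the sum of a vector uniform in the disk of radius $s$ and a Gaussian vector with variance $\sigma^2t^2$ per component. If $Y_1$ is the outward component, the Galactocentric radius at $\mathbf Y$ obeys

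$$R_0+Y_1\le\rho\le R_0+Y_1+\frac{Y^2}{2R_0}. \tag{3.3}$$

The first inequality gives

$$\frac{\langle\Sigma\rangle}{\Sigma_\odot}\le\langle e^{-Y_1/L}\rangle=\frac{2I_1(s/L)}{s/L}\,e^{\sigma^2t^2/2L^2}<1.94\qquad(s\le R_+),$$

where $I_n$ is a modified Bessel function. Since $1.94\,\pi\Sigma_\odot<R_+^{-2}$ and $K(r,t)\le P_t(r)$, this proves (3.1) for $r\le R_+$. For larger $r$ it is trivial.

For the lower bound, average the second inequality in (3.3) over the direction of $\mathbf Y$. This gives the factor $I_0(Y/L)\,e^{-Y^2/2R_0L}$. Now $I_0(u)=\prod_k(1+u^2/j_k^2)$, where the zeros $j_k$ of $J_0$ satisfy $\sum j_k^{-2}=1/4$ and $\sum j_k^{-4}=1/32$. Hence $\ln I_0(u)\ge u^2/4-u^4/64$, and Jensen's inequality gives

$$\frac{\langle\Sigma\rangle}{\Sigma_\odot}\ge\exp\left[-\left(\frac1{2R_0L}-\frac1{4L^2}\right)\langle Y^2\rangle-\frac{\langle Y^4\rangle}{64L^4}\right].$$

For $s\le8$ kpc the moments are

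$$\langle Y^2\rangle=\tfrac12s^2+2\sigma^2t^2\le32.5\ \mathrm{kpc^2},\qquad \langle Y^4\rangle=\tfrac13s^4+4s^2\sigma^2t^2+8\sigma^4t^4\le1430\ \mathrm{kpc^4}.$$

The exponential then exceeds $0.916$. Reaching the edge at 25 kpc requires a displacement above $17\sigma t$, which does not affect these digits. Since $0.916\,\pi\Sigma_\odot>R_-^{-2}$, we have $P_t(s)\ge s^2/R_-^2$.

The height $Z$ is independent of the projected position, and $\langle Z^2\rangle=2z_0^2+\sigma^2t^2$. Averaging $P_t\big(\sqrt{(r^2-Z^2)_+}\big)$ over $Z$ gives (3.2).

### B. The searches

We use two sets of null results.

**Einstein@Home.** The search [14] covers 20–800 Hz and spin-downs up to $2.6\times10^{-9}$ Hz/s. Its limits are amplitudes at which 90% of injected signals are recovered, and they lie at a nearly constant depth below the noise. The best is $8.1\times10^{-26}$, at 203 Hz. A deeper search of 30–250 Hz reaches $6.5\times10^{-26}$ at 173 Hz [15]. At 800 Hz, a search of the same depth as [14] gives $1.32\times10^{-25}$ [16]. In [14], about 1.3% of the 50 mHz bands are disturbed, and line cleaning affects fewer than 6% of the half-hertz bands.

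We model these results as follows.

> **(S1)** A gravitar with $\tau\ge\tau_0=10^4$ yr is detected with probability at least $p=0.8$ if its amplitude is at least
> $$h_s=\begin{cases}1.0\times10^{-25},&80\ \mathrm{Hz}\le f\le400\ \mathrm{Hz},\\[2pt] 1.4\times10^{-25},&400\ \mathrm{Hz}<f\le800\ \mathrm{Hz}.\end{cases}$$

The step function is an input to this paper. We chose it from the quoted values and the shape of the noise curve, and we have not integrated the tabulated limits. The reduction of $p$ from 0.9 to 0.8 allows for lost bands. We apply the sky-averaged efficiency to Galactic sources, but we ignore every detection below $h_s$.

The age cut ensures that these stars fit the search templates. It gives $|\dot f|<7\times10^{-10}$ Hz/s and $\ddot f=5f/16\tau^2\lesssim2.5\times10^{-21}$ Hz/s². Over half a year, omitting $\ddot f$ then leaves a phase residual of at most about 0.3 rad.

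**LVK.** Let $h_{\rm UL}(f)$ be the 95% limit of [4], taken to be infinite wherever none is set. We take its stated range at face value and read the limit as a detection threshold.

> **(S2)** A star with $20\ \mathrm{Hz}\le f\le2000$ Hz, $|\dot f|\le\dot f_{\max}=10^{-8}$ Hz/s and $h>h_{\rm UL}(f)$ is detected with probability at least $0.95$.

Detections of different stars are taken to be independent.

## IV. Results

### A. Time spent outside the searched range

Call a star *hidden* if $f\le2$ kHz and $|\dot f|>\dot f_{\max}$, regardless of its distance or amplitude. By (2.2), the spin-down of a gravitar falls to $\dot f_{\max}$ at $\tau=1127\,\varepsilon_6^{-2/5}$ yr, and its frequency falls to 2 kHz at $\tau=288\,\varepsilon_6^{-2}$ yr. For every birth frequency, therefore,

$$t_{\rm hid}\le\max(m,0),\qquad m=\left(1127\,\varepsilon_6^{-2/5}-288\,\varepsilon_6^{-2}\right)\mathrm{yr}. \tag{4.1}$$

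No gravitar with $\varepsilon_6\le0.42$ is ever hidden. The function $m$ peaks at $\varepsilon_6=1.17$, and $m<850$ yr for all ellipticities. A gravitar that is ever hidden was born with $\tau(f_0)<1600$ yr, which is less than $\tau_0$.

### B. Time spent detectable

The frequencies in (S1) correspond to the spin-down ages

$$\tau_{800}=\frac{11\,256\ \mathrm{yr}}{\varepsilon_6^2},\qquad \tau_{400}=16\,\tau_{800},\qquad \tau_{80}=10^4\,\tau_{800}.$$

Put $u=\max(\tau_{800},\tau_0)$ and $w=\max(\tau_{400},\tau_0)$. Consider a type with $\tau(f_0)\le u$. This includes every type that is ever hidden and every type born above 800 Hz.

Choose any $v$ with $w\le v\le\min(\tau_{80},T)$. The star passes through all spin-down ages in $[u,v]$. By (2.3), it exceeds the threshold when it lies within $r=A/(h_s\sqrt\tau)$, and this distance is below 7.2 kpc because $\tau\ge\tau_0$. Using (3.2) with $t\le\tau$,

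$$\frac{t_{\rm det}}{p}\ge\int_u^v\frac{d\tau}{R_-^2}\left(\frac{A^2}{h_s^2\tau}-2z_0^2-\sigma^2\tau^2\right).$$

Integrating, and extending the two negative terms down to $\tau=0$, we obtain

$$\frac{t_{\rm det}}{p}\ge909\,\mathrm{yr}\,\ln\frac wu+1782\,\mathrm{yr}\,\ln\frac vw-\Lambda(v),\qquad \Lambda(v)=\frac{2z_0^2v+\sigma^2v^3/3}{R_-^2}. \tag{4.2}$$

The logarithms are Blandford's law. The term $\Lambda$ accounts for the thickness of the disk and for the kicks, and $\Lambda(T)<582$ yr.

### C. Comparison of the two times

We divide the ellipticities into four ranges. All times are in years.

*(i) $0.42\le\varepsilon_6\le1$.* Here $u=\tau_{800}$ and $w=\tau_{400}$, and we may take $v=T$. Equation (4.2) becomes

$$t_{\rm det}/p\ge6040+3564\ln\varepsilon_6\ge5014+3564\,x,\qquad x=\ln(\varepsilon_6/0.75)\ge-0.58 .$$

In this range $m$ is concave in $x$, because $0.16\times1127\,\varepsilon_6^{-2/5}<4\times288\,\varepsilon_6^{-2}$. Its tangent at $x=0$ gives $m\le753+519\,x$. Hence

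$$t_{\rm det}/p-6.25\,m\ge307+320\,x>0 .$$

*(ii) $1\le\varepsilon_6\le7$.* We may still take $v=T$. As $\varepsilon$ grows, neither $u$ nor $w$ increases, so the right-hand side of (4.2) does not decrease. Thus $t_{\rm det}/p\ge6040>6.25\times850$.

*(iii) $7\le\varepsilon_6\le20$.* Now $u=w=\tau_0$, and $v=2.81\times10^5$ is allowed throughout. Then $t_{\rm det}/p\ge1782\ln28.1-13>5900>6.25\times850$.

*(iv) $20\le\varepsilon_6\le50$.* Again $u=w=\tau_0$, and $v=4.5\times10^4$ is allowed. Then $t_{\rm det}/p\ge1782\ln4.5-2>2670$. In this range $m<341$, and $6.25\times341<2670$.

With $p=0.8$, we have proved two inequalities:

$$t_{\rm det}\ge5\,t_{\rm hid}\qquad\text{for all }f_0\text{ and all }\varepsilon\le5\times10^{-5}, \tag{4.3}$$

$$t_{\rm det}\ge4720\ \mathrm{yr}\qquad\text{for }f_0\ge800\ \mathrm{Hz}\text{ and }10^{-6}\le\varepsilon\le2\times10^{-5}. \tag{4.4}$$

Both ranges extend well above $7.4\times10^{-6}$, the largest ellipticity of an ordinary crust estimated in [17].

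## V. The strongest continuous gravitational-wave signal

### A. Frequencies below 2 kHz

By (4.3), the mean number of hidden gravitars is at most $\mu/5$. Equation (2.5) applies with $\phi(5)=5^5/6^6=0.067$.

Now let $X$ be the property of being either hidden, or inside the LVK range and louder than $h_{\rm UL}$. By (S2), a star of the second kind is at least 19 times more likely to be detected than missed, whatever its age. The mean number of undetected stars with property $X$ therefore satisfies

$$\nu\le\mu\left(\tfrac15+\tfrac1{19}\right).$$

This gives $\kappa=95/24$ and $\phi(\kappa)<0.083$. The searches found nothing, so we have the following.

> **Result 1.** *Assume the population model of Secs. II B and III A, and the search model (S1), (S2). Consider gravitars with $\varepsilon\le5\times10^{-5}$, with any birthrate and any joint distribution of ellipticity and birth frequency.*
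>
> *(a) At 93% confidence, no such gravitar anywhere in the Galaxy has $f\le2$ kHz and $|\dot f|>10^{-8}$ Hz/s.*
>
> *(b) At 91% confidence, every such gravitar between 20 Hz and 2 kHz has $h\le h_{\rm UL}(f)$, whatever its spin-down.*

Part (a) can also be stated in the convention of [2, 3]. A null result gives $\mu\le\ln10$ at 90% confidence, so the expected number of hidden gravitars is at most $0.47$. Then $M$ stays below $1/2$ at every amplitude, and $h_{\max}=0$ in the hidden region.

The result has some margin against errors in the inputs. Since $\phi(3.2)<0.1$, part (a) keeps 90% confidence if $t_{\rm det}$ has been overestimated by a factor of 1.5. Part (b) keeps it for a factor of 1.25.

### B. Higher frequencies

Let $\dot n_*$ be the birthrate of gravitars with $10^{-6}\le\varepsilon\le2\times10^{-5}$ and $f_0\ge800$ Hz. By (4.4), $\mu\ge\dot n_*\times4720$ yr. The limit $\mu\le\ln10$ therefore gives $\dot n_*<(2000\ \mathrm{yr})^{-1}$.

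Within this range of ellipticities, only these stars can occupy a band with $f_1\ge800$ Hz, and they do so at ages below 11 300 yr. Equations (2.3) and (3.1) then give

$$M(f_1,f_2,h)\le\dot n_*\int_{\tau(f_2)}^{\tau(f_1)}\frac{A^2\,d\tau}{h^2R_+^2\tau}=\frac{4\dot n_*A^2}{h^2R_+^2}\ln\frac{f_2}{f_1}.$$

Setting $M=1/2$ yields the second result.

> **Result 2.** *Under the same assumptions, and at 90% confidence, gravitars with $10^{-6}\le\varepsilon\le2\times10^{-5}$ are born above 800 Hz less than once in 2000 years. For these ellipticities, every band with $f_1\ge800$ Hz has*
> $$h_{\max}\le4.0\times10^{-25}\sqrt{\ln(f_2/f_1)} .$$

This is a factor of 9 below the value from (2.4). A factor of 8.2 comes from the birthrate and the rest from the geometry. The limit also holds above 2 kHz, beyond the range of [4].

### C. Remarks on an upper limit

Ref. [3] argues that above 250 Hz, adding dipole braking can only reduce $M$. If so, its gravitar values would bound all unrecycled neutron stars in that range. We do not use this claim, because it fails for one of the populations considered there.

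Let $-\dot f=V(f)=\gamma f^3+bf^5$, where $\gamma$ measures the dipole torque and $b$ the gravitational one. If $\varrho_0$ is the density of birth frequencies, the frequency density at age $t$ is $\varrho=\varrho_0(f_0)V(f_0)/V(f)$. Along a trajectory, $d\ln(\gamma+bf^2)/dt=-2bf^4$. Therefore

$$\varrho(f,t)=\frac{f_0^3\,\varrho_0(f_0)}{f^3}\,\exp\left(2b\int_0^tf(t')^4\,dt'\right). \tag{5.1}$$

At fixed $f$ and $t$, increasing $\gamma$ raises the frequency at all earlier times. The exponential increases, and so does $f_0$. The birth distribution of [3] is lognormal with median 400 Hz and width 0.69. For it, $f_0^3\varrho_0(f_0)$ increases up to $400\,e^{2(0.69)^2}\ \mathrm{Hz}=1036$ Hz.

Now take $\varepsilon=10^{-9}$, ages up to 13.6 Gyr, and any band inside $[250,700]$ Hz. At $\gamma=0$, Eq. (2.2) gives $f_0<955$ Hz for every star in the band. By continuity, $f_0<1036$ Hz for all sufficiently small $\gamma$. Weak dipole braking then strictly increases (5.1) at every frequency in the band and every positive age.

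The number of loud sources is $M=\dot n\iint\varrho(f,t)\,K(a\varepsilon f^2/h,t)\,df\,dt$. It therefore increases as well, in every spatial model for which it is nonzero. The derivation in [3] differentiates the Jacobian $\partial f_0/\partial f$ with respect to the braking parameter while holding $f_0$ fixed inside it, and so omits a term. The gravitar simulations of [3] are not affected.

Stars with other torques can instead be bounded directly. Those inside the LVK range are subject to $h_{\rm UL}$. For the hidden ones, allow any spin-down law for which $|\dot f|$ does not grow with age. Assume $\varepsilon\le\varepsilon_{\max}$ at all times, and $f_0\le4$ kHz as in [3].

A hidden star is then younger than $f_0/\dot f_{\max}<1.3\times10^4$ yr, so (3.1) applies. It crosses an interval $df$ in less than $df/\dot f_{\max}$. Hence

$$M_{\rm hid}(f_1,f_2,h)\le\frac{\dot n}{\dot f_{\max}}\int_{f_1}^{f_2}\left(\frac{a\varepsilon_{\max}f^2}{hR_+}\right)^2df=\frac{\dot n\,a^2\varepsilon_{\max}^2\,(f_2^5-f_1^5)}{5\,\dot f_{\max}\,h^2R_+^2}. \tag{5.2}$$

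The last two rows of Table I evaluate this bound for the two principal cases of [3], with $\dot n=(30\ \mathrm{yr})^{-1}$. The values are comparable to the direct limits. For example, Ref. [4] tabulates $1.6\times10^{-25}$ near 575 Hz and $2.8\times10^{-25}$ near 1387 Hz.

**Table I.** Limits on the strongest signal. The earlier values are those of $h_{\max}$ for one logarithmic octave.

| Sources | Region | Earlier indirect limit | This paper |
|---|---|---|---|
| Gravitars, $\varepsilon\le5\times10^{-5}$ | hidden | $3.7\times10^{-24}$ [2] | no sources (93%) |
| Gravitars, $\varepsilon\le5\times10^{-5}$ | 20–2000 Hz, any spin-down | $3.7\times10^{-24}$ [2] | $h\le h_{\rm UL}(f)$ (91%) |
| Gravitars, $10^{-6}\le\varepsilon\le2\times10^{-5}$ | any octave above 800 Hz | $3.7\times10^{-24}$ [2] | $h_{\max}\le4.0\times10^{-25}$ (90%) |
| Mixed torques, $\varepsilon\le10^{-6}$ | 250–680 Hz, hidden | $1.6\times10^{-24}$ [3] | $h_{\max}\le2.3\times10^{-25}$ |
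| Mixed torques, $\varepsilon\le10^{-7}$ | 550–1500 Hz, hidden | $6.6\times10^{-25}$ [3] | $h_{\max}\le1.7\times10^{-25}$ |

## VI. Conclusions

Blandford's argument ties the number of loud gravitars at one frequency to the number at every other. A null search can therefore take the place of the assumed birthrate. Inside the searched range, the improvement over [2, 3] is due to the searches themselves. We have shown that the direct limits, which reach $10^{-25}$, also hold for gravitars at unsearched spin-downs. For highly deformed gravitars above 2 kHz, the indirect limit falls by almost an order of magnitude.

The inequalities are proved within the stated model, and the confidence levels depend on that model. The time $t_{\rm det}$ scales roughly as the local birth density divided by $h_s^2$. The third radial model of [3] has a local density 1.7 times ours. The first, which [3] notes is in conflict with pulsar surveys, has one third of ours, and would lower the confidence of Result 1(a) to roughly 80%.

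Results 1 and 2 do not apply to deformations that decay before the star becomes detectable, or to stars with substantial magnetic braking. For these we have only (5.2), which needs a birthrate and a maximum ellipticity. We obtain no improvement for recycled stars, or for gravitars with $\varepsilon<10^{-6}$ above 2 kHz.

## References

[1] K. S. Thorne, in *Three Hundred Years of Gravitation*, edited by S. Hawking and W. Israel (Cambridge University Press, 1987).

[2] B. Abbott *et al.*, Phys. Rev. D **76**, 082001 (2007).

[3] B. Knispel and B. Allen, Phys. Rev. D **78**, 044031 (2008).

[4] LIGO Scientific, Virgo and KAGRA Collaborations, arXiv:2603.14168.

[5] C. Palomba, Mon. Not. R. Astron. Soc. **359**, 1150 (2005).

[6] L. Wade, X. Siemens, D. L. Kaplan, B. Knispel and B. Allen, arXiv:1209.2971.

[7] G. Pagliaro *et al.*, arXiv:2303.04714.

[8] B. T. Reed, A. Deibel and C. J. Horowitz, arXiv:2104.00771.

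[9] R. Tenorio, arXiv:2310.12097.

[10] G. Prabhu *et al.*, arXiv:2403.00502 and arXiv:2609.04900.

[11] K. Wette *et al.*, Class. Quantum Grav. **25**, 235011 (2008).

[12] E. S. Phinney and R. D. Blandford, Mon. Not. R. Astron. Soc. **194**, 137 (1981); M. Vivekanand and R. Narayan, J. Astrophys. Astron. **2**, 315 (1981).

[13] J. F. C. Kingman, *Poisson Processes* (Oxford University Press, 1993).

[14] B. Steltner *et al.*, arXiv:2303.04109.

[15] B. McGloughlin *et al.*, arXiv:2508.16423.

[16] B. McGloughlin *et al.*, arXiv:2508.20073.

[17] J. A. Morales and C. J. Horowitz, Mon. Not. R. Astron. Soc. **517**, 5610 (2022).
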